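\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{\Delta}
\newcommand{\DR}{{}_{\RR}\Delta}
\newcommand{\DQ}{{}_{\QQ}\Delta}
\newcommand{\CR}{{}_{\RR}C}
\newcommand{\e}{\varepsilon}
\newcommand{\Dstar}{D^*_\pi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Highest roots and geometric rationality]{Highest roots and the
geometric rationality of equal-rank Satake compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $D=G/K$ be the symmetric space of a semisimple group defined over $\QQ$.
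Satake \cite{SatakeI} used representations of $G$ to compactify $D$ by adding
smaller symmetric spaces; these, together with $D$, are the \emph{real
boundary components}. If the components attached to parabolic
$\QQ$-subgroups are rational in a suitable sense, the construction also
compactifies the arithmetic quotients of $D$ \cite{SatakeII}. This property
is known as \emph{geometric rationality}. It was established by Borel
\cite{Borel} for strongly rational representations, and by Baily and Borel
\cite{BailyBorel} (see also \cite{AMRT}) for the closure of a bounded
symmetric domain. The general problem was taken up by Zucker \cite{ZuckerI}
and by Casselman \cite{Casselman}, who reduced it to a criterion on the
$\QQ$-index.

Saper \cite[Theorem~20]{Saper} proved that, for $G$ almost $\QQ$-simple, a
Satake compactification is geometrically rational as soon as all its real
boundary components are equal-rank, provided one excludes certain factors of
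$\RR$-rank $2$. His argument determines, type by type, the Hasse diagrams of
two families of subdiagrams of the Dynkin diagram. It then follows a further
family under the Galois group through several cases, and concludes with
Casselman's criterion. We know of no other published proof.

The purpose of this note is to give a short proof of the same statement,
Theorem~\ref{thmMain} in \S\ref{sectEqualRank}. We attach to each simple
$\CC$-root an integer, its \emph{depth}, which depends only on the Dynkin
diagram and is therefore Galois invariant. In a simply laced diagram the depth
is the stage at which the root is removed in Kostant's cascade \cite{Kostant}.
In a diagram with a multiple edge it is the position of the root along the
diagram. The equal-rank hypothesis forces the real Dynkin diagram of each
simple factor to be a path along which the depth increases. Both conditions for
rationality can then be read off from the depth. The main point is
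Lemma~\ref{lemHighest}: two consecutive equal-rank boundary components produce
a reflection in a dominant root, and an irreducible simply laced root system
has only one dominant root.

Three ideas come from \cite{Saper}. They are to express the equal-rank
condition by the opposition involution, following Borel and Casselman
\cite{BorelCasselman}; to compare the boundary components with data depending
only on the complex group; and to rule out split $F_4$ by a subdiagram of type
$A_2$. Lemma~\ref{lemHighest} is a form of the familiar relation between
cuspidal parabolic subgroups and real roots (compare \cite{Knapp} and
\cite[Proposition~1.10]{Kostant}). In the Hermitian case the description of
boundary components by strongly orthogonal roots is classical
\cite{BailyBorel}, \cite{AMRT}.

We use neither Casselman's criterion, nor Zucker's list of the equal-rank
compactifications \cite{ZuckerII}, nor any result of \cite{Saper}. The simply
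laced types are treated together and without classification. For the other
types we need the shape of the Dynkin diagram and the real ranks of the forms
of $F_4$. In \S\ref{sectRational}, which the main theorem does not use, we also
record a direct argument for Saper's result on rational representations
\cite[Theorem~8]{Saper}.

\section{Basic Notions}
\label{sectBasic}
Throughout, $G$ is a connected semisimple $\QQ$-group, and we do not distinguish
in notation between an $\RR$-group and its real points. Choose a maximal
$\QQ$-split torus, a maximal $\RR$-split torus and a maximal torus defined over
$\QQ$, each contained in the next, with compatible orderings. Let $\DQ$, $\DR$
and $\D$ be the three sets of simple roots, viewed as Dynkin diagrams. Their
components are trees. For $k=\QQ$ or $\RR$ let
$\rho_{\CC/k}\colon\D\to{}_k\D\cup\{0\}$ be restriction, and put
\[
\D^0_{\CC/k}=\rho_{\CC/k}^{-1}(0),\qquad
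\e_{\CC/k}(\theta)=\rho_{\CC/k}^{-1}(\theta\cup\{0\})
\quad\text{for }\theta\subseteq{}_k\D .
\]
Define $\e_{\RR/\QQ}$ likewise, so that
$\e_{\CC/\QQ}=\e_{\CC/\RR}\circ\e_{\RR/\QQ}$. We abbreviate $\rho_{\CC/\RR}$ and
$\e_{\CC/\RR}$ to $\rho$ and $\e$.

An element $g\in\Gal(\CC/k)$ acts on the roots. Following it by the element of
the Weyl group that returns $g\D$ to $\D$ gives an automorphism $g^*$ of the
diagram $\D$. Up to canonical isomorphism, this \emph{$*$-action} is independent
of the maximal $k$-torus and the ordering. We write $c$ for complex conjugation,
and ``Galois stable'' means stable under the $*$-action of $\Gal(\CC/\QQ)$. We
need the following structure theory \cite[\S\S5--6]{BorelTits},
\cite[\S2]{Tits}.

\begin{enumerate}
\item[(A)] The set $\D^0_{\CC/k}$ is stable under $\Gal(\CC/k)$, and the orbits
in its complement are the fibers of $\rho_{\CC/k}$ over ${}_k\D$. The standard
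parabolic subgroup of type $\Psi\subseteq\D$ is defined over $k$ if and only if
$\Psi$ is stable under $\Gal(\CC/k)$ and contains $\D^0_{\CC/k}$.
\item[(B)] The Levi quotient $L_P=P/N_P$ of such a $k$-subgroup $P$ has Dynkin
diagram $\Psi$, with the restricted $*$-action. Its almost simple factors over
$\CC$ correspond $\Gal(\CC/k)$-equivariantly to the components of $\Psi$. In
particular, if $G$ is almost $\QQ$-simple, then $\Gal(\CC/\QQ)$ is transitive on
the components of $\D$.
\item[(C)] If $k=\RR$ and $\Psi=\e(\theta)$, an $\RR$-simple factor of $L_P$ is
compact if and only if its diagram lies in $\D^0_{\CC/\RR}$. The noncompact
factors correspond bijectively, under $\rho$, to the components of $\theta$.
\end{enumerate}

For $\theta\subseteq\DR$, let $\widehat\theta$ be the union of the components of
$\e(\theta)$ that do not lie in $\D^0_{\CC/\RR}$. It is the diagram of the
product of the noncompact factors in (C).

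\section{Satake Compactifications}
\label{sectSatake}
Let $K$ be a maximal compact subgroup of $G$. Let $(\pi,V)$ be an irreducible
representation that has a $K$-fixed vector $v\ne0$ and is nontrivial on every
noncompact $\RR$-simple factor. The \emph{Satake compactification} $\Dstar$ is
the closure in $\PP(V)$ of the orbit $G[v]\cong D$.

Let $\delta\subseteq\DR$ consist of the simple $\RR$-roots not orthogonal to the
restriction of the highest weight of $\pi$. It meets every component of $\DR$. A
subset of $\DR$ is \emph{$\delta$-connected} if each of its components meets
$\delta$; the empty set qualifies. For $\theta\subseteq\DR$, let
$\kappa(\theta)$ be the union of the components of $\theta$ that meet $\delta$,
and let $\omega(\theta)$ be the largest subset of $\DR$ with
$\kappa(\omega(\theta))=\kappa(\theta)$.

We recall Satake's description of the boundary \cite{SatakeI}; see also
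\cite{Casselman} and \cite[\S I.4]{BorelJi}. The real boundary components are
the $G$-translates of the \emph{standard} ones $D_\theta$, where
$\theta\subseteq\DR$ and $D_\theta$ depends only on $\kappa(\theta)$. The
normalizer of $D_\theta$ is the standard parabolic subgroup $P$ of type
$\e(\omega(\theta))$, and it acts through $L_P$. The set
$\widehat{\kappa(\theta)}$ is a union of components of the diagram of $L_P$, and
$D_\theta$ is the symmetric space of the product of the corresponding factors.
The remaining factors and the connected center of $L_P$ generate the Zariski
identity component of the subgroup $L_{P,\ell}$ that fixes $D_\theta$ pointwise.
The \emph{type} of $D_\theta$ is that of the diagram
$\widehat{\kappa(\theta)}$.

\section{Geometric Rationality}
\label{sectGeometric}
A real boundary component is \emph{rational} if its normalizer $P$ is a
$\QQ$-subgroup and some normal $\QQ$-subgroup of $L_P$ is contained in
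$L_{P,\ell}$ with compact quotient. The compactification $\Dstar$ is
\emph{geometrically rational} if $D_\theta$ is rational whenever
$\theta=\e_{\RR/\QQ}(\Upsilon)$ with $\Upsilon\subseteq\DQ$. (In \cite{Saper}
this is required only for those $\Upsilon$ that are $\delta$-connected in the
analogous sense. We shall treat all $\Upsilon$.)

The next lemma transcribes the definition into the Dynkin diagram. The same
transcription underlies Casselman's criterion.

\begin{lem}
\label{lemTest}
The boundary component $D_\theta$ is rational if
\begin{enumerate}
\item $\e(\omega(\theta))$ is Galois stable and contains $\D^0_{\CC/\QQ}$, and
\item there is a Galois stable set $E$ with
$\widehat{\kappa(\theta)}\subseteq E\subseteq
\widehat{\kappa(\theta)}\cup\D^0_{\CC/\RR}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A), the normalizer $P$ is defined over $\QQ$. The union $M$ of the Galois
translates of $\widehat{\kappa(\theta)}$ is a union of components of the diagram
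of $L_P$, and $M\subseteq E$. By (B), the connected center of $L_P$ and the
factors outside $M$ generate a normal $\QQ$-subgroup, which lies in
$L_{P,\ell}$. Up to finite groups, the quotient is the product of the factors in
$M-\widehat{\kappa(\theta)}\subseteq\D^0_{\CC/\RR}$. It is compact by (C).
\end{proof}

\section{Rational Representations}
\label{sectRational}
Satake originally started from an irreducible representation $(\sigma,U)$ that
need not have a $K$-fixed vector. Give $U$ a Hermitian inner product invariant
under the compact real form containing $K$. Then $G$ acts on the projective
space of self-adjoint operators by $g[A]=[\sigma(g)A\sigma(g)^*]$, and the
compactification is the closure of the orbit of the identity. Let $Q$ be the
standard parabolic subgroup of type $\e(\theta)$, let $U_0$ be the space of
vectors fixed by $N_Q$, and let $p$ be the orthogonal projection onto $U_0$. In
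this model $D_\theta$ is the orbit $Q[p]$ \cite{SatakeI},
\cite[\S I.4]{BorelJi}.

\begin{thm}[Saper]
Suppose that $\sigma$ is projectively rational over $\QQ$, so that the action
of $G$ on $\PP(U)$ is defined over $\QQ$ for some $\QQ$-structure on this
variety. Then the associated compactification is geometrically rational.
\end{thm}

\begin{proof}
If $\theta=\e_{\RR/\QQ}(\Upsilon)$, then $N_Q$ is defined over $\QQ$, and so is
its fixed locus $\PP(U_0)$. Hence the stabilizer $P\supseteq Q$ of $\PP(U_0)$
and the kernel $P_0\supseteq N_P$ of $P\to\PGL(U_0)$ are $\QQ$-subgroups.

Every operator representing a point of $D_\theta$ has image $U_0$, so the
normalizer of $D_\theta$ lies in $P$. Conversely, $P=Q(K\cap P)$ and $K\cap P$
fixes $[p]$, so $D_\theta=P[p]$. Thus $P$ is the normalizer.

For $g\in P$ we have $g[p]=[(\sigma(g)p)(\sigma(g)p)^*]$. This point depends only
on the image of $g$ in $\PGL(U_0)$, and it equals $[p]$ exactly when that image
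is projectively unitary. So $P_0/N_P$ lies in $L_{P,\ell}$, and the quotient is
a closed subgroup of the projective unitary group of $U_0$, which is compact.
\end{proof}

\section{Equal-rank Satake Compactifications}
\label{sectEqualRank}
We first define the depth. If $\Psi\subseteq\D$ is nonempty, connected and simply
laced, let $h(\Psi)$ be the set of elements of $\Psi$ that are not orthogonal to
the highest root of the root system with basis $\Psi$. This set is nonempty.

\begin{defn}
Let $C$ be a component of $\D$. If $C$ is simply laced, put $C^{(1)}=C$, and
obtain $C^{(j+1)}$ from $C^{(j)}$ by deleting $h(\Psi)$ from each component
$\Psi$ of $C^{(j)}$. The roots $\alpha\in C^{(j)}-C^{(j+1)}$ have \emph{depth}
$d(\alpha)=j$.

If $C$ has a multiple edge, then it is a path. Number its nodes
$\alpha_1,\dots,\alpha_n$ consecutively as in \cite{Bourbaki}, counting $C_2$ as
$B_2$, and put $d(\alpha_j)=j$. Except in type $F_4$, the multiple edge joins
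$\alpha_{n-1}$ to $\alpha_n$.
\end{defn}

Every automorphism of the Dynkin diagram $\D$ preserves these constructions.
Therefore
\begin{equation}
\label{eqnInvariant}
d(g^*\alpha)=d(\alpha)\qquad
\text{for all }\alpha\in\D\text{ and }g\in\Gal(\CC/\QQ).
\end{equation}
In particular $d$ is constant on $\rho^{-1}(a)$ for $a\in\DR$; we write $d(a)$
for its value there.

A semisimple $\RR$-group is \emph{equal-rank} if it has a compact maximal torus.
This property is unaffected by isogenies and by compact factors, so it is a
property of the symmetric space. For the rest of the section we assume that
$\Dstar$ is a \emph{real equal-rank Satake compactification}, meaning that all
real boundary components, including $D$, are equal-rank.

For $\Psi\subseteq\D$, let $w_\Psi$ be the longest element of the Weyl group of
$\Psi$. Thus $-w_\Psi$ induces the opposition involution of $\Psi$. The
following observation is due to Borel and Casselman
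\cite[\S1]{BorelCasselman}.

\begin{lem}
\label{lemOpposition}
Let $\theta\subseteq\DR$ be $\delta$-connected and let $\Psi$ be a union of
components of $\e(\theta)$. Then $c^*$ preserves $\Psi$ and agrees there with
$-w_\Psi$.
\end{lem}

\begin{proof}
The derived group of the Levi quotient with diagram $\e(\theta)$ has symmetric
space $D_\theta$, so it has a compact maximal torus. Complex conjugation acts by
$-1$ on the characters of that torus. Computing the $*$-action with this torus,
we find that $c^*$ is the opposition involution of $\e(\theta)$. That involution
preserves each component and restricts to its opposition involution.
\end{proof}

Together with (C), the lemma shows that $\widehat\theta$ is connected whenever
$\theta$ is connected and meets $\delta$. Taking $\theta=\DR$ in the lemma, we
also see that each component $C$ of $\D$ is the diagram of an $\RR$-simple factor
of $G$. If this factor is noncompact, we denote the corresponding component of
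$\DR$ by $\CR$.

\begin{lem}
\label{lemHighest}
Let $\theta\subseteq\DR$ be connected and meet $\delta$, and suppose that
$\widehat\theta$ is simply laced. If $a\in\theta$ and $\theta-\{a\}$ is
$\delta$-connected, then $\rho^{-1}(a)=h(\widehat\theta\,)$.
\end{lem}

\begin{proof}
Put $\Psi=\widehat\theta$ and $O=\rho^{-1}(a)$, and work in the real span of
$\Psi$. The set $\Psi$ is a component of $\e(\theta)$, so $\Psi-O$ is a union of
components of $\e(\theta)-O=\e(\theta-\{a\})$. By Lemma~\ref{lemOpposition},
$w_\Psi=-c^*$ on the span of $\Psi$, and $w_{\Psi-O}=-c^*$ on the span of
$\Psi-O$. Hence $s=w_\Psi w_{\Psi-O}$ fixes $\Psi-O$ pointwise.

The orthogonal complement of $\Psi-O$ has as a basis the fundamental weights
$\varpi_\alpha$ of $\Psi$ with $\alpha\in O$. These are fixed by $w_{\Psi-O}$, so
$s\varpi_\alpha=-\varpi_{c^*\alpha}$. Since $O$ is a single orbit of the
involution $c^*$, it follows that $s$ is the reflection in the vector
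\[
\lambda=\sum_{\alpha\in O}\varpi_\alpha .
\]
Every reflection in a Weyl group is the reflection in a root
\cite[\S1.14]{Humphreys}, so a positive multiple of $\lambda$ is a dominant root.
As $\Psi$ is connected and simply laced, its roots form one Weyl group orbit, and
the only dominant one is the highest root. The simple roots not orthogonal to
$\lambda$ are exactly those in $O$.
\end{proof}

Call an $\RR$-simple factor $H$ of $G$ \emph{exceptional} if it has $\RR$-rank
$2$ and $\CC$-type $B_n$, $C_n$ or $G_2$, and the Satake compactification
associated to $\pi|_H$ has a real boundary component of type $A_1$.

\begin{prop}
\label{propPath}
Let $C$ be the diagram of a noncompact $\RR$-simple factor that is not
exceptional. Then $\CR$ is a path $a_1,\dots,a_r$ with $\delta\cap\CR=\{a_r\}$.
Moreover, if $\theta_i=\{a_i,\dots,a_r\}$ and $\theta_{r+1}=\emptyset$, then
\begin{equation}
\label{eqnDepth}
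d(\beta)>d(a_i)\qquad\text{for all }\beta\in\widehat\theta_{i+1}
\text{ and }1\le i\le r.
\end{equation}
In particular $d(a_1)<\dots<d(a_r)$.
\end{prop}

\begin{proof}
We may assume that $r=\#\CR\ge2$.

\emph{Case} 1: $C$ is simply laced. If $a$ is an end of the tree $\CR$ and
$\delta\cap\CR\ne\{a\}$, then $\CR-\{a\}$ is connected and meets $\delta$, so
$\rho^{-1}(a)=h(C)$ by Lemma~\ref{lemHighest}. This can happen for at most one
end $a$. The equality $\delta\cap\CR=\{a\}$ can also hold for at most one end.
Since the tree has at least two ends, it has exactly one of each kind. It is
therefore a path $a_1,\dots,a_r$ with $\delta\cap\CR=\{a_r\}$.

Now every $\theta_i$ is $\delta$-connected, so Lemma~\ref{lemHighest} gives
$\rho^{-1}(a_i)=h(\widehat\theta_i)$ for $1\le i\le r$. For $i<r$ it follows that
$\widehat\theta_{i+1}$ is a component of $\widehat\theta_i-h(\widehat\theta_i)$.
Starting from $\widehat\theta_1=C$, we see by induction that $\widehat\theta_i$ is
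a component of $C^{(i)}$. Thus $d(a_i)=i$, and $d>i$ on $\widehat\theta_{i+1}$.

\emph{Case} 2: $C$ has a multiple edge. Then $C$ has no nontrivial automorphism,
so $c^*$ is trivial on $C$ and each root of $\CR$ has one node of $C$ above it.
List the roots of $\CR$ as $a_1,\dots,a_r$ in the order of these nodes. By (C),
applied to subsets with two elements, they form a path in this order. For $i<r$,
the set $\widehat\theta_{i+1}$ consists of the nodes that follow the one above
$a_i$. This gives \eqref{eqnDepth}.

It remains to locate $\delta$. The opposition involution of $A_m$ is nontrivial
for $m\ge2$. Hence, by Lemma~\ref{lemOpposition},
\begin{equation}
\label{eqnNoA}
\text{no $\delta$-connected $\theta\subseteq\CR$ has $\widehat\theta$ of type
$A_m$ with $m\ge2$.}
\end{equation}
The real forms of $F_4$ have $\RR$-rank $0$, $1$ and $4$
\cite[Chapter~X]{Helgason}, so a factor of this type would be split. One of the
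two halves $\{a_1,a_2\}$ and $\{a_3,a_4\}$ would then meet $\delta$ and violate
\eqref{eqnNoA}. Thus $C$ has type $B_n$, $C_n$ or $G_2$.

Suppose that $\delta$ meets the connected set $\theta=\{a_1,\dots,a_{r-1}\}$. If
$\alpha_j$ is the node above $a_r$, then
$\widehat\theta=\{\alpha_1,\dots,\alpha_{j-1}\}$, which has type $A_{j-1}$. By
\eqref{eqnNoA}, $j=2$. So $r=2$ and $D_\theta$ has type $A_1$, which makes the
factor exceptional. We conclude that $\delta\cap\CR=\{a_r\}$.
\end{proof}

\begin{thm}[Saper]
\label{thmMain}
Suppose that $G$ is almost $\QQ$-simple and that $\Dstar$ is a real equal-rank
Satake compactification. Assume that no $\RR$-simple factor $H$ of $\RR$-rank $2$
and $\CC$-type $B_n$, $C_n$ or $G_2$ has a real boundary component of type $A_1$
in the Satake compactification associated to $\pi|_H$. Then $\Dstar$ is
geometrically rational.
\end{thm}

\begin{proof}
Let $\Upsilon\subseteq\DQ$ and $\theta=\e_{\RR/\QQ}(\Upsilon)$. The set
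$T=\e(\theta)=\e_{\CC/\QQ}(\Upsilon)$ is Galois stable and contains
$\D^0_{\CC/\QQ}$. If $T=\D$, then Lemma~\ref{lemTest} applies with $E=\D$.
Otherwise let $m$ be the greatest depth of a root outside $T$, and put
\[
Z=\{\,\alpha\in\D-T\mid d(\alpha)=m\,\},\qquad
E=\{\,\alpha\in\D\mid d(\alpha)>m\,\}.
\]
Both sets are Galois stable by \eqref{eqnInvariant}. Since $G$ is almost
$\QQ$-simple, $Z$ meets every component $C$ of $\D$. In particular no
$\RR$-simple factor is compact, and Proposition~\ref{propPath} applies to each
$C$.

Fix $C$, and let $i$ be the largest index with $a_i\notin\theta$. As $\CR$ is a
path that meets $\delta$ only in $a_r$, we have
\[
\kappa(\theta)\cap\CR=\theta_{i+1},\qquad
\omega(\theta)\cap\CR=\CR-\{a_i\}.
\]
The depth increases strictly along the path, so the deepest roots of $C-T$ are
those in $\rho^{-1}(a_i)$. Because $Z$ meets $C$, this means that $d(a_i)=m$ and
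$Z\cap C=\rho^{-1}(a_i)$. By \eqref{eqnDepth},
$\widehat\theta_{i+1}\subseteq E$. Conversely, a root of $E\cap C$ outside
$\D^0_{\CC/\RR}$ lies above some $a_j$ with $j>i$, and so belongs to
$\widehat\theta_{i+1}$.

Taking the union over all $C$, we obtain
\[
\e(\omega(\theta))=\D-Z\supseteq T,\qquad
\widehat{\kappa(\theta)}\subseteq E\subseteq
\widehat{\kappa(\theta)}\cup\D^0_{\CC/\RR}.
\]
By Lemma~\ref{lemTest}, $D_\theta$ is rational.
\end{proof}

\begin{example}
In type $D_6$ the roots $\alpha_1,\dots,\alpha_6$ have depths $2,1,3,2,3,3$. For
the Baily--Borel compactification, the path of Proposition~\ref{propPath} lies
under $\alpha_2,\alpha_1$ for $\mathrm{SO}(10,2)$ and under
$\alpha_2,\alpha_4,\alpha_6$ for $\mathrm{SO}^*(12)$. Suppose that both forms
occur as factors of an almost $\QQ$-simple group of positive $\QQ$-rank. Then
only the copies of $\alpha_2$ lie outside $\D^0_{\CC/\QQ}$. For
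$\Upsilon=\emptyset$ we get $m=1$, and $E$ meets each component in a diagram
$A_1\times D_4$. In $\mathrm{SO}(10,2)$ the part $A_1$ gives the boundary
component and the part $D_4$ is compact. In $\mathrm{SO}^*(12)$ the roles are
reversed.
\end{example}

\section{Exceptional cases}
Exceptional factors were excluded at only one point, in the last paragraph of
the proof of Proposition~\ref{propPath}. Theorem~\ref{thmMain} therefore remains
true if exceptional factors are present, provided that each has
$\delta\cap\CR=\{a_2\}$ in the numbering of Case~2.

Some restriction is necessary, as an example from \cite{Saper} shows. Take a
quadratic form in seven variables over a real quadratic field, with Witt index
$2$ and signatures $(5,2)$ and $(4,3)$. Let $G$ be obtained from its special
orthogonal group by restriction of scalars. Place $\delta$ under $\alpha_1$ in
the first factor and under $\alpha_3$ in the second. All real boundary components
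are then equal-rank. For $\Upsilon=\emptyset$, however, the type of the
normalizer omits $\alpha_1$ in the first factor and $\alpha_2$ in the second, so
it is not Galois stable. The exceptional cases are analyzed in full in
\cite[Theorem~22]{Saper}, a separate result that we do not reprove.

\begin{thebibliography}{99}

\bibitem{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.~Tai, \emph{Smooth compactification of
locally symmetric varieties}, Math. Sci. Press, Brookline, 1975.

\bibitem{BailyBorel}
W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of
bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{Borel}
A.~Borel, \emph{Ensembles fondamentaux pour les groupes arithm\'etiques},
Colloque sur la th\'eorie des groupes alg\'ebriques (Bruxelles, 1962), 23--40.

\bibitem{BorelCasselman}
A.~Borel and W.~Casselman, \emph{$L^2$-cohomology of locally symmetric manifolds
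of finite volume}, Duke Math. J. \textbf{50} (1983), 625--647.

\bibitem{BorelJi}
A.~Borel and L.~Ji, \emph{Compactifications of symmetric and locally symmetric
spaces}, Birkh\"auser, Boston, 2006.

\bibitem{BorelTits}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27}
(1965), 55--150.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann,
Paris, 1968.

\bibitem{Casselman}
W.~A. Casselman, \emph{Geometric rationality of Satake compactifications},
Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser., vol.~9,
Cambridge Univ. Press, 1997, 81--103.

\bibitem{Helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ.
Press, 1990.

\bibitem{Knapp}
A.~W. Knapp, \emph{Weyl group of a cuspidal parabolic}, Ann. Sci. \'Ecole Norm.
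Sup. (4) \textbf{8} (1975), 275--294.

\bibitem{Kostant}
B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of
the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J.
\textbf{12} (2012), 605--620; arXiv:1101.5382.

\bibitem{Saper}
L.~Saper, \emph{Geometric rationality of equal-rank Satake compactifications},
Math. Res. Lett. \textbf{11} (2004), 653--671; arXiv:math/0211138.

\bibitem{SatakeI}
I.~Satake, \emph{On representations and compactifications of symmetric Riemannian
spaces}, Ann. of Math. \textbf{71} (1960), 77--110.

\bibitem{SatakeII}
I.~Satake, \emph{On compactifications of the quotient spaces for arithmetically
defined discontinuous groups}, Ann. of Math. \textbf{72} (1960), 555--580.

\bibitem{Tits}
J.~Tits, \emph{Classification of algebraic semisimple groups}, Algebraic groups
and discontinuous subgroups, Proc. Sympos. Pure Math., vol.~9, Amer. Math. Soc.,
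1966, 33--62.

\bibitem{ZuckerI}
S.~Zucker, \emph{Satake compactifications}, Comment. Math. Helv. \textbf{58}
(1983), 312--343.

\bibitem{ZuckerII}
S.~Zucker, \emph{$L_2$-cohomology and intersection homology of locally symmetric
varieties, II}, Compositio Math. \textbf{59} (1986), 339--398.

\end{thebibliography}
\end{document}
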